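\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title[Rigid Fano varieties]{A rigid Fano variety can have transcendental cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the primitive cohomology of any Fermat hypersurface appears,
after a Tate twist, in the cohomology of a smooth Fano variety $F$ with
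$H^1(F,T_F)=0$. The same construction gives a non-ordinary rigid Fano variety
in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By a Fano variety over an algebraically closed field $\bfk$ we mean a smooth
connected projective variety $F$ with $-K_F$ ample. It is \emph{rigid} if
\begin{equation}
 H^1(F,T_F)=0,
\end{equation}
so that its small deformations are trivial. A smooth complex projective variety
is \emph{Hodge--Tate} if its Hodge numbers satisfy
\begin{equation}
 h^{i,j}=0 \quad \text{for all } i\ne j.
\end{equation}

Flag varieties, toric Fano varieties and, more generally, regular Fano varieties
are rigid by \cite{BB}, and all of them are Hodge--Tate. The only rigid Fano
complete intersections in projective space are linear spaces and quadrics (see
\cite{BFM} for the classification in homogeneous varieties of Picard number one).
In dimension three, the computation of $H^1(F,T_F)$ in \cite{BFT} shows that
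every Fano variety with $h^{1,2}\ne0$ has moduli. These results lead to the
following question, for which we know no printed source in this generality.

\begin{question}\label{qu:main}
Is every rigid complex Fano variety Hodge--Tate?
\end{question}

We give a negative answer. Write $X^d_m\subset\bP^{d+1}$ for the Fermat
hypersurface of dimension $d$ and degree $m$.

\begin{theorem}\label{th:main}
For any $d\ge1$ and $m\ge3$, there are a rigid complex Fano variety $F$ and an
integer $c\ge0$ such that
$
 H^d_{\mathrm{prim}}(X^d_m,\bQ)(-c)
$
is a direct summand of the Hodge structure $H^{d+2c}(F,\bQ)$.
\end{theorem}

For $d=1$ we obtain rigid Fano varieties with a nonzero odd Betti number. For
$m\ge d+2$ we obtain $h^{c+d,c}(F)\ne0$, so that rigidity puts no bound on the
Hodge level. These varieties have Hochschild homology in nonzero degree, and
therefore have no full exceptional collection.

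The closest earlier result is \cite{KKLL}, where the Cayley trick is used to
realize the derived category, and with it the primitive cohomology, of a smooth
complete intersection inside a Fano variety. That Fano variety deforms together
with the complete intersection. In Theorem \ref{th:main} the Hodge structure is
retained and all the deformations are removed.

We start from a hypersurface in a torus whose equation has affinely independent
monomials. Such a hypersurface has no parameters, and it is a quotient of an open
part of a Fermat hypersurface \cite{Sh2}. The difficulty is that its toric
compactification is singular, and a resolution is usually not Fano. We replace
the resolution by a toric fibration whose total space is smooth and has
relatively ample anticanonical class. Lemmas \ref{lm:splitting} and
\ref{lm:monotone} provide such fibrations over a class of cones which contains
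the toric complete intersections of Nakajima \cite{Na}. We then make the
anticanonical class ample by adding bilinear terms to the equation, as is done in
\cite{KKLL}.

In characteristic $p>0$, a general complete intersection in projective space is
ordinary by \cite{Il}. Hypersurfaces in tori need not be generically ordinary,
and simplices are the source of the examples in \cite{Wa}. Our construction shows
that generic ordinarity also fails for Fano varieties.

\begin{theorem}\label{th:ordinary}
For every prime $p$, there is a rigid Fano variety over $\overline{\bF}_p$ which
is not ordinary.
\end{theorem}

\begin{proof}
Apply the construction of Section \ref{sc:construction} to $m=p+1$ and
$(e_1,e_2,e_3)=(1,1,p-1)$. This is allowed since $me_1e_2e_3=p^2-1$ is prime to
$p$. By Propositions \ref{pr:rigid} and \ref{pr:cohomology}, we obtain a rigid
Fano variety $F$ whose $\ell$-adic cohomology contains a Tate twist of a nonzero
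summand of $H^{r-2}(X^{r-2}_{p+1})$, where $r$ is odd. Fermat hypersurfaces of
degree $p+1$ are supersingular \cite{SK}: over $\bF_q$, every Frobenius
eigenvalue on $H^{r-2}$ is $q^{(r-2)/2}$ times a root of unity. The eigenvalues
on crystalline and $\ell$-adic cohomology agree \cite{KM}, so the crystalline
cohomology of $F$ has a slope in $\frac12+\bZ$. All slopes of an ordinary variety
are integers \cite[Proposition 7.3]{BK}.
\end{proof}

The dimensions of our examples are very large, and we make no attempt to optimize
them. The Hodge structures in Theorem \ref{th:main} have complex multiplication.
We do not know whether the cohomology of every rigid Fano variety does.

\section{The construction}\label{sc:construction}

Fix integers $m\ge2$, $s\ge3$ and $e_1,\dots,e_s$ such that
\begin{equation}\label{eq:data}
 0<e_i<m,\qquad m\mid e_1+\dots+e_s,\qquad \gcd(m,e_1,\dots,e_s)=1,
\end{equation}
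and set
\begin{equation}
 a=\Bigl(\frac{e_1}m,\dots,\frac{e_s}m\Bigr),\qquad \nu=me_1\cdots e_s .
\end{equation}
We work over $\bfk=\bC$, or over $\bfk=\overline{\bF}_p$ with $p\nmid\nu$. In the
first case, cohomology means rational cohomology with its mixed Hodge structure.
In the second, it means $\ell$-adic cohomology with the action of Frobenius over
a finite field on which everything is defined.

Suppose that a finite abelian group $\Gamma$ acts on a cohomology group $H$, and
let $\chi\colon\Gamma\to\bfk^\times$ be a character of order $m$. We write
$H_\chi$ for the direct summand on which $\ker\chi$ acts trivially and a
generator of $\Gamma/\ker\chi$ has primitive $m$-th roots of unity as
eigenvalues. The functor $H\mapsto H_\chi$ is exact. Moreover $H_\chi=0$ as soon
as some element outside $\ker\chi$ acts trivially on $H$.

The group $\mu_m^s$ acts on $X^{s-2}_m$, and on its cohomology by pull-back. Set
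\begin{equation}
 V(a)=H^*(X_m^{s-2})_\chi,\qquad \chi(\zeta)=\zeta_1^{e_1}\cdots\zeta_s^{e_s}.
\end{equation}
We need the following facts (see \cite{Sh1}, \cite{SK} and \cite[\S7]{De}). The
space $V(a)$ lies in degree $s-2$, and is free of rank one over the tensor
product of the coefficient field with $\bQ(\zeta_m)$. Over $\bC$, the eigenline
of $\chi^t$ for $t\in(\bZ/m)^\times$ has Hodge type
\begin{equation}\label{eq:hodge_type}
 \bigl(s-1-|ta|,\ |ta|-1\bigr),
\end{equation}
where $|ta|$ is the sum of the fractional parts of the entries of $ta$. Finally,
$H^{s-2}_{\mathrm{prim}}(X^{s-2}_m)$ is a direct sum of spaces of this form,
attached to data \eqref{eq:data} in which $m$ is replaced by its divisors.

By a \emph{cone} we mean a strongly convex rational polyhedral cone
$C\subset M_\bR$, where $M$ is a lattice. Two cones are identified if their
monoids $C\cap M$ are isomorphic. A homomorphism $\lambda\colon M\to\bZ$ is
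\emph{small on $C$} if $C$ is spanned, as a convex cone, by lattice vectors on
which $\lambda$ takes values in $\{0,\pm1\}$. In that case any face of $C$ on
which $\lambda$ is not identically zero contains a lattice vector with
$\lambda=\pm1$.

Let $\cC$ be the smallest class of cones which contains the orthants
$\bR_{\ge0}^j$, with their standard lattices, and is stable under
\begin{equation}\label{eq:slice}
 C\longmapsto C\cap\ker\lambda\qquad(\lambda\text{ small on }C).
\end{equation}
The choice of ambient lattice does not matter here, because $M\cap\bR C$ is a
direct summand of $M$. The class $\cC$ is stable under products, as one sees by
extending $\lambda$ by zero.

For a cone $C$ and a nonzero $f\in C\cap M$, define a cone in
$(M\oplus\bZ)_\bR$ by
\begin{equation}
 C_f=\{(x,h)\mid x\in C,\ x+hf\in C\}.
\end{equation}
We have $(x,h)=(x,0)+h\,(0,1)$ if $h\ge0$, and
$(x,h)=(x+hf,0)+|h|\,(f,-1)$ if $h\le0$. Hence the monoid of $C_f$ is generated
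by
\begin{equation}\label{eq:generators}
 (C\cap M)\times\{0\},\qquad (0,1),\qquad (f,-1).
\end{equation}

\begin{lemma}\label{lm:splitting}
If $C$ belongs to $\cC$, then so does $C_f$.
\end{lemma}

\begin{proof}
Suppose that $C=C'\cap\ker\lambda$ with $\lambda$ small on $C'$. Since
$\lambda(f)=0$, the form $(x,h)\mapsto\lambda(x)$ is small on $C'_f$ by
\eqref{eq:generators}, and its kernel meets $C'_f$ in $C_f$. By induction on the
number of steps \eqref{eq:slice}, we may thus assume that $C$ is an orthant.

For two cones $C$, $C'$ with nonzero lattice points $f$, $f'$, we have
\begin{equation}\label{eq:product}
\begin{split}
 (C\times C')_{(f,0)}&=C_f\times C',\\
 (C\times C')_{(f,f')}&=(C_f\times C'_{f'})\cap\{h=h'\}.
\end{split}
\end{equation}
The form $h-h'$ is small by \eqref{eq:generators}. This reduces the lemma to the
ray $R=\bR_{\ge0}$, that is, to the cones
\[
 R_j=\{(x,h)\mid x\ge0,\ x+jh\ge0\},\qquad j\ge1 .
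\]
The cone $R_1$ is an orthant. Assume that $R_j\in\cC$. Then
$(R\times R)_{(j,j)}\in\cC$ by \eqref{eq:product}. In the coordinates $(x,x',h)$,
this cone is spanned by
\[
 (1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(j,j,-1).
\]
The form $x'-x-h$ takes the values $-1,1,-1,1$ on these vectors, so it is small.
On its kernel the cone is given by
\[
 x\ge0,\quad x+h\ge0,\quad x+jh\ge0,\quad x+(j+1)h\ge0 .
\]
The two middle inequalities follow from the other two. Therefore
$R_{j+1}\in\cC$.
\end{proof}

By repeated use of Lemma \ref{lm:splitting}, we can \emph{split} a nonzero
$f\in C\cap M$ as $f=g_1+\dots+g_j$ without leaving $\cC$. The new monoid is
generated by the old one and $g_1,\dots,g_j$, and the rank of the lattice goes up
by $j-1$. A homomorphism $\deg\colon M\to\bZ$ extends to the new lattice, with
any prescribed integers $\deg g_i$ whose sum is $\deg f$.

Put $K=(2m-1)(e_1+\dots+e_s)$. Start with the orthant on generators
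$u_0,\dots,u_s$, and perform the splittings
\begin{equation}\label{eq:splittings}
 mu_i=y_i+v_i,\qquad
 e_iv_i=\sum_{j=1}^{(2m-1)e_i}y'_{ij},\qquad
 mu_0=\sum_{j=1}^Ky''_j,
\end{equation}
where $1\le i\le s$. From now on $C\subset M_\bR$ denotes the resulting cone,
which belongs to $\cC$. The rank of $M$ is
\[
 r=(s+1)+s+(K-s)+(K-1)=s+2K .
\]
List the vectors $y_i$, $y'_{ij}$, $y''_j$, in this order, as $x_1,\dots,x_r$. By
\eqref{eq:splittings} they span the cone $C$, they form a basis of $M_\bQ$, and
\begin{equation}\label{eq:exponent}
 \nu M\subset\bZ x_1\oplus\dots\oplus\bZ x_r .
\end{equation}
The relations \eqref{eq:splittings} are compatible with the grading
\[
 \deg x_j=1,\qquad \deg u_i=2,\qquad \deg v_i=2m-1,\qquad \deg u_0=K/m,
\]
where $1\le i\le s$. All generators other than the $x_j$ have degree at least
two. Hence
\begin{equation}\label{eq:degree_one}
 \{x\in C\cap M\mid\deg x=1\}=\{x_1,\dots,x_r\}.
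\end{equation}
On the other hand, the lattice vector $\alpha=\sum_{i=1}^se_iu_i+(m-1)u_0$ has
coordinates
\begin{equation}\label{eq:alpha}
 (\alpha_1,\dots,\alpha_r)=
 \Bigl(\frac{e_1}m,\dots,\frac{e_s}m,
 \underbrace{\frac1m,\dots,\frac1m}_{K},
 \underbrace{\frac{m-1}m,\dots,\frac{m-1}m}_{K}\Bigr)
\end{equation}
in the basis $x_1,\dots,x_r$. The numerators satisfy \eqref{eq:data}, so
$V(\alpha)\subset H^{r-2}(X_m^{r-2})$ is defined.

Next we find a smooth toric variety whose ring of functions is $\bfk[C\cap M]$.
Let $\Lambda$ be a lattice, and consider a polyhedron containing no line, of the
form
\[
 \Pi=\{x\in\Lambda_\bR\mid\rho_i(x)\ge-1\text{ for }i\in I\},
\]
for a finite family of homomorphisms $\rho_i\colon\Lambda\to\bZ$. For $x\in\Pi$,
let $I(x)$ be the set of $i$ with $\rho_i(x)=-1$. We call $\Pi$ \emph{monotone}
if
\begin{equation}\label{eq:tight}
 (\rho_i)_{i\in I(x)}\colon\Lambda\to\bZ^{I(x)}
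\end{equation}
is surjective for every $x\in\Pi$, and we denote the kernel of \eqref{eq:tight}
by $\Lambda_x$. The normal fan of a monotone polyhedron is smooth, and the
primitive generators of its rays are those $\rho_i$ which attain the value $-1$
on $\Pi$. The bounded ones are the anticanonical polytopes of toric Fano
varieties. Products of monotone polyhedra are monotone.

The simplex in the next proof trades a distant facet for many facets at distance
one. This is the wedge construction, which is used for a similar purpose in
\cite{HM}.

\begin{lemma}\label{lm:monotone}
Every cone in $\cC$ is the recession cone of a monotone polyhedron.
\end{lemma}

\begin{proof}
An orthant is the recession cone of its translate by $(-1,\dots,-1)$. Let
$\Pi\subset\Lambda_\bR$ be monotone with recession cone $C'$, and let
$\lambda\colon\Lambda\to\bZ$ be small on $C'$. We have to realize
$C'\cap\ker\lambda$.

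Choose an integer $N$ with $N>|\lambda(v)|$ for all vertices $v$ of $\Pi$. The
simplex
\[
 \Delta=\{y\in\bR^{2N}\mid y_1+\dots+y_{2N}=0,\ y_j\ge-1\text{ for all }j\}
\]
is monotone, and the form $\delta(y)=y_1+\dots+y_N$ satisfies $|\delta|\le N$ on
it. Set
\[
 \Pi'=(\Pi\times\Delta)\cap\ker(\lambda-\delta).
\]
Its recession cone is $C'\cap\ker\lambda$. A surjection stays surjective on
$\ker(\lambda-\delta)$ if its own kernel contains a vector with
$\lambda-\delta=\pm1$. So it suffices to find such a vector in the kernel of the
map \eqref{eq:tight} for $\Pi\times\Delta$, at each point $(x,y)\in\Pi'$.

If $|\delta(y)|<N$, there are indices $j\le N<j'$ with $y_j>-1$ and $y_{j'}>-1$.
The difference of the $j$-th and $j'$-th coordinate vectors has the required
property.

If $|\delta(y)|=N$, then $|\lambda(x)|=N$. The smallest face of $\Pi$ containing
$x$ is the sum of the convex hull of its vertices and the face
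$C'\cap(\Lambda_x)_\bR$ of $C'$. By the choice of $N$, the form $\lambda$ is not
identically zero on the latter. As $\lambda$ is small, $\Lambda_x$ contains a
vector with $\lambda=\pm1$.
\end{proof}

Fix a monotone polyhedron $\Pi\subset\Lambda_\bR$ with recession cone $C$. Choose
a decomposition $\Lambda=M\oplus M'$, and extend $\deg$ by zero on $M'$. Let $W$
be the smooth toric variety defined by the normal fan of $\Pi$ (see \cite{CLS}
for the toric geometry used here). The torus
$T=\operatorname{Spec}\bfk[M]$ acts on $W$ through this decomposition, and we
regard $x_1,\dots,x_r$ as regular functions on $W$. The cones of the fan
contained in $M^\perp$ define the open subset
\begin{equation}\label{eq:open}
 \{x_1\cdots x_r\ne0\}=T\times B\subset W,
\end{equation}
where $B$ is a toric variety of dimension $b=\operatorname{rank}M'$. By
\eqref{eq:exponent}, there is for each $j$ a cocharacter
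$\tau_j\colon\Gm\to T$ which scales $x_j$ with weight $\nu$ and fixes the other
$x_i$.

Choose $n\ge1$ such that $n>1+\deg v$ for all vertices $v$ of $\Pi$. Let
\[
 S=\bigl((\bA^{n+1}\setminus\{0\})\times\bA^n\bigr)/\Gm
\]
be the total space of $\cO_{\bP^n}(-1)^{\oplus n}$, with coordinates
$z_0,\dots,z_n$ of weight $1$ and $w_1,\dots,w_n$ of weight $-1$. It is the toric
variety of the polyhedron
\[
 \Sigma=\Bigl\{(\beta,\gamma)\in\bR^{n+1}\times\bR^n\Bigm|
 \sum\beta_i=\sum\gamma_j,\ \beta_i\ge-1,\ \gamma_j\ge-1\Bigr\},
\]
where a lattice point $(\beta,\gamma)$ stands for $z^\beta w^\gamma$. The
$\beta_i$ cannot all equal $-1$ on $\Sigma$, so $\Sigma$ is monotone. Put
$\deg(\beta,\gamma)=\sum\gamma_j$. Then the vertices of $\Sigma$ have degree
$-n$, and its recession cone is spanned by the exponents of the $z_iw_j$.

The grading defines an action of $\Gm$ on $W\times S$. By \eqref{eq:degree_one},
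the regular functions of degree one on $W\times S$ have the basis
\begin{equation}\label{eq:basis}
 x_1,\dots,x_r,\qquad z_iw_j\quad(0\le i\le n,\ 1\le j\le n).
\end{equation}
Let $U$ be the complement of their common zero locus. For each function $g$ in
\eqref{eq:basis} we have $\{g\ne0\}\cong\{g=1\}\times\Gm$. Hence $U$ is a
$\Gm$-torsor over a smooth toric variety $Z$. Let $L$ be the line bundle on $Z$
whose local sections are the functions of degree one on $U$.

\begin{lemma}\label{lm:ambient}
The variety $Z$ is projective, and both $-K_Z$ and $-K_Z-L$ are ample. The
functions \eqref{eq:basis} form a basis of $H^0(Z,L)$.
\end{lemma}

\begin{proof}
Let $P=\Pi\times\Sigma$. All vertices of $P$ have degree less than $-1$, and its
recession cone is spanned by lattice vectors of degree one. A regular monomial is
nonzero on the orbit attached to a face $Q$ of $P$ exactly when its exponent lies
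in the recession cone of $Q$. Thus $U$ is the union of the orbits attached to the
unbounded faces. Since $\Pi$ and $\Sigma$ are both unbounded, so is every facet
of $P$. The complement of $U$ therefore has codimension at least two, which
proves the last assertion.

Let $t\ge-1$ be an integer. The hyperplane $\{\deg=t\}$ misses the bounded faces
of $P$ and meets the relative interior of each unbounded face. Hence the normal
fan of the polytope $P_t=P\cap\{\deg=t\}$ is the image of the fan of $U$ modulo
$\deg$, which is the fan of $Z$. Each facet of $P$ is parallel to a lattice
vector of degree one, so its normal $\rho$ remains primitive on $\ker(\deg)$. It
follows that
\[
 P_t-tx_1=\{x\in\ker(\deg)_\bR\mid\rho(x)\ge-1-t\rho(x_1)\text{ for all }\rho\}
\]
is the polytope of the divisor
$\sum_\rho(1+t\rho(x_1))D_\rho\sim-K_Z+tL$, and that this divisor is ample. Now
take $t=0$ and $t=-1$.
\end{proof}

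Set
\begin{equation}\label{eq:definition_of_F}
\begin{split}
 \phi&=x_1+\dots+x_r+z_1w_1+\dots+z_nw_n\in H^0(Z,L),\\
 F&=\{\phi=0\}\subset Z .
\end{split}
\end{equation}
Note that $z_0$ does not occur in $\phi$.

\begin{proposition}\label{pr:rigid}
$F$ is a rigid Fano variety.
\end{proposition}

\begin{proof}
The group $G=T\times\mathrm{GL}_{n+1}$ acts on $W\times S$, the second factor
acting on $z_0,\dots,z_n$. This action preserves the grading, so $G$ acts on $U$,
$Z$ and $L$. The derivative of $\tau_j$ sends $\phi$ to $\nu x_j$, and
$z_i\,\partial/\partial z_j$ sends $\phi$ to $z_iw_j$ for $j\ge1$. Since $\nu$ is
invertible in $\bfk$, Lemma \ref{lm:ambient} shows that
\begin{equation}\label{eq:orbit}
 \operatorname{Lie}G\to H^0(Z,L),\qquad \xi\mapsto\xi\phi
\end{equation}
is surjective. At every point of $U$ some $\xi\phi$ is therefore nonzero. Hence
$d\phi$ vanishes nowhere on $U$, and $F$ is smooth.

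We use Bott vanishing \cite{BTLM}: on a smooth projective toric variety, in any
characteristic, $H^j(\Omega^i\otimes A)=0$ for $A$ ample, $i\ge0$ and $j>0$.
Taking $i=\dim Z$ or $\dim Z-1$, and $A=-K_Z$ or $-K_Z-L$, we get
\begin{equation}\label{eq:vanishing}
 H^1(\cO_Z)=H^1(L^{-1})=H^1(T_Z)=H^2(T_Z\otimes L^{-1})=0 .
\end{equation}
The divisor $F$ is nonempty because $L$ is nontrivial, and it is connected by the
second vanishing. As $-K_F=(-K_Z-L)|_F$ is ample, $F$ is a Fano variety.

The normal bundle sequence gives an exact sequence
\[
 H^0(F,T_Z|_F)\to H^0(F,L|_F)\to H^1(F,T_F)\to H^1(F,T_Z|_F).
\]
The last term is zero by the last two vanishings in \eqref{eq:vanishing}. By the
first vanishing, $H^0(F,L|_F)$ is a quotient of $H^0(Z,L)$. The first arrow sends
the vector field of $\xi\in\operatorname{Lie}G$ to $(\xi\phi)|_F$, so it is
surjective by \eqref{eq:orbit}. Thus $H^1(F,T_F)=0$.
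\end{proof}

\begin{proposition}\label{pr:cohomology}
$V(\alpha)(-b-n)$ is a direct summand of $H^{r-2+2b+2n}(F)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the kernel of the isogeny $(x_1,\dots,x_r)\colon T\to\Gm^r$. It
is a finite group killed by $\nu$, and it acts on $F$. By \eqref{eq:alpha}, the
vector $\alpha\in M$ restricts to a character of $\Gamma$ of order $m$. This
character is nontrivial on each subgroup $\tau_j(\mu_\nu)\subset\Gamma$, because
no $\alpha_j$ is an integer. A connected group acts trivially on cohomology with
compact support. Hence
\begin{equation}\label{eq:trivial}
 H_c^*(Y)_\alpha=0
\end{equation}
for every variety $Y$ with an action of the subgroup
$\Gamma\cdot\tau_j(\Gm)$ of $T$, for some $j$.

The subset $\{x_1\cdots x_r=0\}$ of $F$ is the disjoint union of the strata
\[
 \{x_1\cdots x_{j-1}\ne0,\ x_j=0\},\qquad 1\le j\le r .
\]
The $j$-th stratum is preserved by $\tau_j$, so \eqref{eq:trivial} applies to it.
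Therefore $H^*(F)_\alpha\cong H^*_c(F^\circ)_\alpha$, where $F^\circ\subset F$ is
the open subset $\{x_1\cdots x_r\ne0\}$.

Let $T_1=\{x_1=1\}\subset T$. By \eqref{eq:open}, $F^\circ$ is the hypersurface
$\{\phi=0\}$ in $T_1\times B\times S$, and $\Gamma$ acts only on the first
factor. The open part of $F^\circ$ where $(z_1,\dots,z_n)\ne0$ is an affine
bundle of rank $n-1$ over
\[
 T_1\times B\times\bigl(\bP^n\setminus\{(1:0:\dots:0)\}\bigr).
\]
The cocharacter $\tau_2$ acts on this base, so this part contributes nothing by
\eqref{eq:trivial}. Its complement in $F^\circ$ is $D\times B\times\bA^n$, where
\[
 D=\{x_1+\dots+x_r=0\}\subset T_1 .
\]
We conclude that
\begin{equation}\label{eq:isotypic}
 H^*(F)_\alpha\cong H_c^*(D)_\alpha\otimes H_c^*(B\times\bA^n).
\end{equation}

The quotient of $D$ by $\ker(\alpha|_\Gamma)$ is the cyclic cover
\[
 y^m=x_1^{m\alpha_1}\cdots x_r^{m\alpha_r}
\]
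of the variety $\{x_1=1,\ \sum x_j=0\}\subset\Gm^r$. Let
$X^\circ\subset X_m^{r-2}$ be the open subset where all the coordinates
$t_1,\dots,t_r$ are nonzero, normalized by $t_1=1$. Let $\chi$ be the character
of $\mu_m^r$ which defines $V(\alpha)$. The formulas $x_j=t_j^m$ and
$y=\prod t_j^{m\alpha_j}$ identify the same cyclic cover with
$X^\circ/\ker\chi$. Hence $H_c^*(D)_\alpha\cong H_c^*(X^\circ)_\chi$. Each
coordinate stratum of $X_m^{r-2}\setminus X^\circ$ is fixed pointwise by one of
the factors of $\mu_m^r$, and $\chi$ is nontrivial on that factor. So
$H_c^*(X^\circ)_\chi\cong V(\alpha)$. It remains to take the top degree part
of $H_c^*(B\times\bA^n)$ in \eqref{eq:isotypic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $a$ be given by data \eqref{eq:data} with $s=d+2$, and let $F_a$ be the
variety \eqref{eq:definition_of_F}. By \eqref{eq:alpha} we have
$|t\alpha|=|ta|+K$ for all $t$ prime to $m$. Both $V(\alpha)$ and $V(a)$ have
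dimension one over $\bQ(\zeta_m)$. By \eqref{eq:hodge_type}, any
$\bQ(\zeta_m)$-linear isomorphism between them is an isomorphism of Hodge
structures
\[
 V(\alpha)\cong V(a)(-K).
\]
Propositions \ref{pr:rigid} and \ref{pr:cohomology} now show that $F_a$ is a
rigid Fano variety, and that $V(a)(-c_a)$ is a direct summand of
$H^{d+2c_a}(F_a,\bQ)$, where $c_a=K+b+n$.

Write $H^d_{\mathrm{prim}}(X^d_m,\bQ)=\bigoplus_{a\in A}V(a)$, and set
\[
 c=\max_{a\in A}c_a,\qquad F=\bP^c\times\prod_{a\in A}F_a .
\]
Each factor is a Fano variety with $H^1(\cO)=H^1(T)=0$, so $F$ is a rigid Fano
variety by the K\"unneth formula. The K\"unneth components
\[
 H^{2(c-c_a)}(\bP^c,\bQ)\otimes H^{d+2c_a}(F_a,\bQ),\qquad a\in A,
\]
of $H^{d+2c}(F,\bQ)$ are distinct, and the one indexed by $a$ has $V(a)(-c)$ as a
direct summand. This proves the theorem.
\end{proof}

\begin{thebibliography}{BTLM97}

\bibitem[BFM20]{BFM}
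C.~Bai, B.~Fu, and L.~Manivel,
\emph{On Fano complete intersections in rational homogeneous varieties},
Math. Z. \textbf{295} (2020), arXiv:1808.01549.

\bibitem[BFT23]{BFT}
P.~Belmans, E.~Fatighenti, and F.~Tanturri,
\emph{Polyvector fields for Fano 3-folds},
Math. Z. \textbf{304} (2023).

\bibitem[BB96]{BB}
F.~Bien and M.~Brion,
\emph{Automorphisms and local rigidity of regular varieties},
Compositio Math. \textbf{104} (1996), 1--26.

\bibitem[BK86]{BK}
S.~Bloch and K.~Kato,
\emph{$p$-adic \'etale cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 107--152.

\bibitem[BTLM97]{BTLM}
A.~Buch, J.~F.~Thomsen, N.~Lauritzen, and V.~Mehta,
\emph{The Frobenius morphism on a toric variety},
Tohoku Math. J. \textbf{49} (1997), 355--366.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little, and H.~Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

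\bibitem[Del82]{De}
P.~Deligne,
\emph{Hodge cycles on abelian varieties},
Hodge cycles, motives, and Shimura varieties,
Lecture Notes in Math., vol.~900, Springer, 1982, pp.~9--100.

\bibitem[HM06]{HM}
C.~Haase and I.~V.~Melnikov,
\emph{The reflexive dimension of a lattice polytope},
Ann. Comb. \textbf{10} (2006), 211--217.

\bibitem[Ill90]{Il}
L.~Illusie,
\emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales},
The Grothendieck Festschrift, Vol.~II, Progr. Math., vol.~87,
Birkh\"auser, 1990.

\bibitem[KM74]{KM}
N.~M.~Katz and W.~Messing,
\emph{Some consequences of the Riemann hypothesis for varieties over finite
fields},
Invent. Math. \textbf{23} (1974), 73--77.

\bibitem[KKLL17]{KKLL}
Y.-H.~Kiem, I.-K.~Kim, H.~Lee, and K.-S.~Lee,
\emph{All complete intersection varieties are Fano visitors},
Adv. Math. \textbf{311} (2017), 649--661.

\bibitem[Nak86]{Na}
H.~Nakajima,
\emph{Affine torus embeddings which are complete intersections},
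Tohoku Math. J. \textbf{38} (1986), 85--98.

\bibitem[Shi79]{Sh1}
T.~Shioda,
\emph{The Hodge conjecture for Fermat varieties},
Math. Ann. \textbf{245} (1979), 175--184.

\bibitem[Shi86]{Sh2}
T.~Shioda,
\emph{An explicit algorithm for computing the Picard number of certain algebraic
surfaces},
Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem[SK79]{SK}
T.~Shioda and T.~Katsura,
\emph{On Fermat varieties},
Tohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem[Wan93]{Wa}
D.~Wan,
\emph{Newton polygons of zeta functions and $L$ functions},
Ann. of Math. \textbf{137} (1993), 249--293.

\end{thebibliography}

\end{document}
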